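\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\fin}{$\Box$\par\medskip}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\se}{\subseteq}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cf}{\mathrm{cf}}

\title{Strongly monotonically monolithic spaces\\
without point-countable bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
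\maketitle

\begin{abstract}
A space $X$ is {\em strongly monotonically monolithic} if the closure of
each $A\se X$ has an external base of size at most $|A|+\aleph_0$ which
depends monotonically and continuously on $A$. Tkachuk introduced this
class, which contains all spaces with a point-countable base. We answer in
the negative the question whether the two classes coincide. They do
coincide for spaces of density $\le\aleph_1$. Our results are these:
\begin{atheorem}
There are a Moore space and a paracompact space which are zero-dimensional
and strongly monotonically monolithic but have no point-countable base.
The least order of a base can be made arbitrarily large.
\end{atheorem}
\begin{atheorem}
There is such a Moore space of cardinality $\max(\bb,\aleph_2)$. There is
one of cardinality $\aleph_2$ unless $\omega_2$ is Mahlo in $L$.
\end{atheorem}
\begin{atheorem}
The Continuum Hypothesis holds if and only if every strongly monotonically
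monolithic Lindel\"of Hausdorff space has a point-countable base.
\end{atheorem}
\end{abstract}

\section{Introduction.}

Let $X$ be a topological space. All spaces in this paper are Hausdorff.
An {\em external base} for a set $Z\se X$ is a family of open subsets of $X$
which includes a local base at every point of $Z$. Following Tkachuk
\cite{T1}, we call $X$ {\em strongly monotonically monolithic} if one can
assign to each $A\se X$ an external base $\cO(A)$ for $\ol{A}$ so that
\begin{enumerate}
\item $|\cO(A)|\le |A|+\aleph_0$.
\item If $A\se B$, then $\cO(A)\se\cO(B)$.
\item If $\langle A_\beta:\beta<\alpha\rangle$ is an increasing chain, then
$\cO(\bigcup_{\beta<\alpha}A_\beta)=\bigcup_{\beta<\alpha}\cO(A_\beta)$.
\end{enumerate}
Such a space is first countable. If the members of $\cO(A)$ are allowed to
be arbitrary sets forming a network at each point of $\ol A$, one gets the
{\em monotonically monolithic} spaces.

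A point-countable base $\cB$ gives an operator of the required kind, namely
$\cO(A)=\{B\in\cB:B\cap A\ne\emptyset\}$ (see \cite{T1}). This paper is
concerned with the converse:
\begin{quote}
Does every strongly monotonically monolithic space have a point-countable
base?
\end{quote}

The question is closely tied to a condition of Collins and Roscoe \cite{CR}.
The space $X$ satisfies {\em open} (G) if there are countable families
$\cW(u)$, $u\in X$, of open sets such that $\bigcup_{u\in A}\cW(u)$ is an
external base for $\ol A$ whenever $A\se X$. The version of this for
networks is called (G), or the {\em Collins--Roscoe property}. Let us say
that $X$ satisfies {\em open} (G) {\em for pairs} if there are countable
families $\cW(u,v)$, $u,v\in X$, of open sets such that
\begin{equation}\label{pairs}
\cO(A)=\bigcup_{u,v\in A}\cW(u,v)
\end{equation}
is an external base for $\ol A$ whenever $A\se X$. These properties pass to
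subspaces. The operator (\ref{pairs}) obviously satisfies conditions 1--3.
Therefore
\begin{eqnarray*}
\mbox{point-countable base}&\Longrightarrow&\mbox{open (G)}\\
&\Longrightarrow&\mbox{open (G) for pairs}\\
&\Longrightarrow&\mbox{strongly monotonically monolithic.}
\end{eqnarray*}

For small spaces all four properties agree. The argument is the one known
for open (G) from \cite{MRRC}, and we claim no novelty for it.

\begin{proposition}\label{small}
A strongly monotonically monolithic space of density $\le\aleph_1$ has a
point-countable base.
\end{proposition}

\proof
Let $\{d_\xi:\xi<\omega_1\}$ be dense and put
$D_\alpha=\{d_\xi:\xi<\alpha\}$. Let
\[\cB_\alpha=\{W\setminus\ol{D_\alpha}:W\in\cO(D_{\alpha+1})\}.\]
Fix a point $x$. By first countability there is a least $\gamma<\omega_1$
with $x\in\ol{D_\gamma}$. No member of $\cB_\alpha$ with $\alpha\ge\gamma$
contains $x$. The family
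$\cO(D_\gamma)=\bigcup_{\alpha<\gamma}\cO(D_{\alpha+1})$ includes a local
base at $x$, and $x\notin\ol{D_\alpha}$ for $\alpha<\gamma$. So
$\bigcup_{\alpha<\omega_1}\cB_\alpha$ is a point-countable base. \fin

Recall that a space is {\em meta-Lindel\"of} if every open cover has a
point-countable open refinement. The next fact is also known (see
\cite{MRRC}).

\begin{proposition}\label{meta}
A space with the Collins--Roscoe property is meta-Lindel\"of.
\end{proposition}

\proof
For an open $U$ and $x\in U$ let $A$ be the set of those $u$ for which no
$W\in\cW(u)$ satisfies $x\in W\se U$. Then $V(x,U)=U\setminus\ol A$ is a
neighbourhood of $x$. Given an open cover
$\langle U_\xi:\xi<\lambda\rangle$, let $V_\xi$ be the union of the sets
$V(x,U_\xi)$ with $x\in U_\xi\setminus\bigcup_{\zeta<\xi}U_\zeta$. If
$u\in V_\xi$, then for some $W\in\cW(u)$ the ordinal $\xi$ is the least one
with $W\se U_\xi$. Hence the $V_\xi$ form a point-countable refinement. \fin

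Whether open (G) implies the existence of a point-countable base is the
point-countable base problem of Collins, Reed and Roscoe \cite{CRR}. The
question displayed above comes from the work of Tkachuk \cite{T1} and
Gruenhage \cite{G}. Gruenhage characterized monotone monolithicity by
operators on finite sets, and so brought out its kinship with (G). A
positive answer to the question would have solved the problem of \cite{CRR}.
For networks it is known that finite sets give more than points: a
monotonically monolithic space need not have the Collins--Roscoe property
\cite{T2}. For bases we know of no earlier counterexample, even a consistent
one.

We show in ZFC that open (G) for pairs does not imply the existence of a
point-countable base, and does not even imply (G)
(Theorem~\ref{main} and Corollary~\ref{noG}). Thus the second of the three
implications above cannot be reversed. The problem of \cite{CRR} concerns
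the first implication, and we do not settle it. We then try to come as close
to the bound of Proposition~\ref{small} as possible. A non-reflecting
stationary set gives a counterexample of cardinality $\aleph_2$
(Corollary~\ref{nonrefl}), and ZFC alone gives one of cardinality
$\max(\bb,\aleph_2)$ (Theorem~\ref{bthm}). The latter bound is good enough
to decide the question for Lindel\"of Hausdorff spaces
(Theorem~\ref{lind}).

Our set theoretic notation is that of \cite{Jech}. For
$s\in\kappa^{<\omega}$ we write $|s|$ for the length of $s$ and
$[s]=\{z\in\kappa^\omega:s\se z\}$. The space $\kappa^\omega$ carries its
usual complete metric. We put $\cc=2^{\aleph_0}$ and
$S^2_i=\{\alpha<\omega_2:\cf(\alpha)=\omega_i\}$. The least size of a subset
of $\omega^\omega$ which is unbounded in the order $\le^*$ of eventual
domination is $\bb$. It is a regular cardinal, $\aleph_1\le\bb\le\cc$, and
there is an unbounded $\le^*$-increasing sequence of length $\bb$
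\cite{vD}. A {\em Bernstein set} is a set $P\se 2^\omega$ such that neither
$P$ nor its complement includes a copy of the Cantor set. Such sets exist,
and they meet every $[s]$ in $\cc$ points.

\section{A Moore space and a paracompact space with no point-countable
base.}

All our spaces come from one combinatorial object. A {\em configuration}
consists of a cardinal $\kappa\ge2$, a set $E\se\kappa^\omega$, a set $Y$
disjoint from $\kappa^\omega$, and for each $y\in Y$ a sequence
$s_y\in\kappa^{<\omega}$ and a set $B_y\se E\cap[s_y]$. The elements of $Y$
are called {\em lines}. The {\em level} of $y$ is $\ell(y)=|s_y|$, and $y$
passes {\em through} $x$ if $x\in B_y$. We require:
\begin{description}
\item[(C1)] $E$ includes no copy of the Cantor set.
\item[(C2)] There are countable sets $F(y,y')\se E$, for $y,y'\in Y$, with
the following property. If $x\in E$ and $A$ is a set of lines through $x$
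whose levels are unbounded, then $x\in F(y,y')$ for some $y,y'\in A$.
\end{description}
Condition (C2) certainly holds if
\begin{description}
\item[(C2$'$)] $B_y\cap B_{y'}$ is countable whenever $\ell(y)\ne\ell(y')$.
\end{description}
Let $\theta$ be an uncountable cardinal. The configuration is
{\em $\theta$-wide} if
\begin{description}
\item[(C3)] for every $n:E\to\omega$ there is $y\in Y$ with
$|\{x\in B_y:n(x)\le\ell(y)\}|\ge\theta$.
\end{description}
{\em Wide} means $\aleph_1$-wide. The {\em size} of the configuration is
$|E\cup Y|$.

Given a configuration, let $X=E\cup Y$ and $X^+=\kappa^\omega\cup Y$. For
$x\in E$, $m<\omega$ and $s\in\kappa^{<\omega}$ put
\begin{eqnarray*}
U_m(x)&=&\{x\}\cup\{y\in Y:x\in B_y\mbox{ and }\ell(y)\ge m\},\\
N_s&=&[s]\cup\{y\in Y:s\se s_y\}.
\end{eqnarray*}
We topologize $X^+$ as follows. The lines are isolated. The sets $U_m(x)$
form a local base at $x\in E$. The sets $N_{z\rest m}$ form a local base at
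$z\in\kappa^\omega\setminus E$. If $y$ passes through $x$, then $s_y\se x$.
Hence $U_m(x)\se N_{x\rest m}$, and so all the sets $U_m(x)$ and $N_s$ are
open. Notice that $X$ is an open subspace of $X^+$.

\begin{lemma}\label{space}
For any configuration the following hold:
\begin{enumerate}
\item $X^+$ is a zero-dimensional Hausdorff space and $X$ is a Moore space.
\item $X^+$ and $X$ satisfy open {\rm (G)} for pairs.
\item Every open cover of $X^+$ is refined by a partition into open sets.
In particular, $X^+$ is paracompact.
\item If the configuration is $\theta$-wide, then $X$ is not
meta-Lindel\"of, and for every base of $X$ or of $X^+$ some point lies in at
least $\theta$ members of the base.
\end{enumerate}
\end{lemma}

\proof
1. The complement of $N_s$ consists of the lines of level $<|s|$ and the
sets $N_t$ with $|t|=|s|$, $t\ne s$. So $N_s$ is closed. If $x\in E$ and
$t\not\se x$, then
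\begin{equation}\label{disj}
N_t\cap U_m(x)=\emptyset.
\end{equation}
So $U_m(x)$ is closed. A line $y$ lies in no $N_t$ with $|t|>\ell(y)$, so
$\{y\}$ is closed. Thus $X^+$ has a base of clopen sets, and these sets
separate points. Let
\[\cD_m=\{U_m(x):x\in E\}\cup\{\{y\}:y\in Y\}.\]
The star of $x\in E$ in $\cD_m$ is $U_m(x)$, and the star of $y\in Y$ is
$\{y\}$ as soon as $m>\ell(y)$. Hence the covers $\cD_m$ form a development
of $X$.

2. It suffices to treat $X^+$. Let $\cW(u,v)$ consist of
\begin{itemize}
\item all $N_s$ which contain $u$,
\item all $U_m(u)$, if $u\in E$,
\item the set $\{u\}$ and all $U_m(x)$ with $x\in F(u,v)$, if $u,v\in Y$.
\end{itemize}
This is a countable family. Suppose $z\in\ol A$. If $z\in A$, then
$\cW(z,z)$ includes a local base at $z$. So assume $z\notin A$, whence
$z\notin Y$. If $z\notin E$, then each $N_{z\rest m}$ contains some
$u\in A$ and therefore belongs to $\cW(u,u)$. If $z\in E$, then $A$ contains
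lines through $z$ of arbitrarily high level. By (C2) there are
$y,y'\in A\cap Y$ with $z\in F(y,y')$, and then $\cW(y,y')$ contains every
$U_m(z)$.

3. Let $\cU$ be an open cover. Call $s$ {\em good} if $N_s$ has a partition
into open sets each of which is included in a member of $\cU$. Let
\[K=\{z\in\kappa^\omega:\mbox{no initial segment of $z$ is good}\}.\]
Then $K$ is closed in the metric space $\kappa^\omega$, and $K\se E$.

\begin{claim}
If $[s]\cap K$ has at most one element, then $s$ is good.
\end{claim}

Let $T$ be the set of minimal elements of
$\{t: s\se t\mbox{ and $t$ is good}\}$. The sets $N_t$, $t\in T$, are
pairwise disjoint and cover $[s]\setminus K$. Partition each of them as in
the definition of goodness. If $[s]\cap K=\{x\}$, add one more piece
$U_m(x)$, where $m\ge|s|$ is so large that $U_m(x)$ is included in a member
of $\cU$. No $t\in T$ is an initial segment of $x$, so by (\ref{disj}) the
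new piece is disjoint from the old ones. The points of $N_s$ which are still
uncovered are lines, and we add them as singletons. The claim is proved.

Suppose $K\ne\emptyset$. A nonempty complete metric space without isolated
points includes a copy of the Cantor set. So by (C1) there are $x$ and $s$
with $[s]\cap K=\{x\}$. By the claim $s$ is good, which contradicts
$x\in K$. Thus $K=\emptyset$, and by the claim the empty sequence is good.
Since $N_\emptyset=X^+$, we are done.

4. Let $\cB$ be an open refinement of $\cD_0$, or a base of $X$ or of $X^+$.
In each case we can choose for every $x\in E$ a set $V_x\in\cB$ and a number
$n(x)$ with
\[U_{n(x)}(x)\se V_x\se U_0(x).\]
As $V_x\cap E=\{x\}$, the sets $V_x$ are distinct. The line given by (C3)
lies in at least $\theta$ of them. \fin

It remains to find wide configurations. For every ordinal $\alpha$ of
cofinality $\omega$ that we consider, fix an increasing cofinal sequence
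$\eta_\alpha:\omega\to\alpha$. Metric spaces made of such sequences go back
to A.~H.~Stone \cite{Stone}. They satisfy (C1). Indeed, the members of a
compact subset of $\kappa^\omega$ take their values in one countable set of
ordinals, and this set has only countably many limit points. So a compact
set contains only countably many of the $\eta_\alpha$.

\begin{theorem}\label{main}
Let $\theta$ be a regular uncountable cardinal. There are a paracompact
space $X^+$ and an open Moore subspace $X$ of $X^+$ such that both are
zero-dimensional and satisfy open {\rm (G)} for pairs, $X$ is not
meta-Lindel\"of, and for every base of either space some point lies in at
least $\theta$ members of the base. In particular, both spaces are strongly
monotonically monolithic and neither has a point-countable base.
\end{theorem}

\proof
By Lemma~\ref{space} we need only a $\theta$-wide configuration. Let
$\kappa=\theta$ and
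\[E=\{\eta_\alpha:\alpha<\theta,\ \cf(\alpha)=\omega\}.\]
The lines are all pairs $y=(s,B)$ such that $s\in\theta^{<\omega}$,
$B\se E\cap[s]$, and the map $x\mapsto x(|s|)$ is one-to-one on $B$. We put
$s_y=s$ and $B_y=B$.

We have seen that (C1) holds. Suppose $(s,B)$ and $(t,B')$ are lines and
$|s|<|t|$. Every $x\in B'$ has $x(|s|)=t(|s|)$, so $B\cap B'$ has at most
one element. This gives (C2$'$).

To prove (C3), let $n:E\to\omega$. There is $k$ such that
$n(\eta_\alpha)=k$ for stationarily many $\alpha$. Applying Fodor's Lemma
$k$ times we get $t\in\theta^k$ and a stationary $S\se\theta$ such that
$n(\eta_\alpha)=k$ and $t\se\eta_\alpha$ for all $\alpha\in S$. Consider the
tree
\[T=\{\eta_\alpha\rest m:\alpha\in S,\ k\le m<\omega\}\]
with root $t$. Suppose every node of $T$ had fewer than $\theta$ immediate
successors. As $\theta$ is regular and uncountable, we would have
$|T|<\theta$. The ordinals occurring in $T$ would then be bounded in
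$\theta$, and so would $S$. Hence some $s\in T$ has $\theta$ immediate
successors. Choose for each of them one $\eta_\alpha$, $\alpha\in S$, which
extends it, and let $B$ be the set of the chosen sequences. Then $(s,B)$ is
a line, $|B|=\theta$, and $n(x)=k\le|s|$ for all $x\in B$. \fin

By Proposition~\ref{meta} we get:

\begin{corollary}\label{noG}
A strongly monotonically monolithic space need not have the Collins--Roscoe
property, even if it is a Moore space or a paracompact space.
\end{corollary}

\section{A counterexample of cardinality $\max(\bb,\aleph_2)$.}

For $\theta=\omega_1$ the configuration of Theorem~\ref{main} has
$2^{\aleph_1}$ lines. In this section we make do with fewer.

Call a set $Z\se S^2_0$ {\em thin} if there is $g:Z\to\omega$ such that the
map $\alpha\mapsto\eta_\alpha\rest g(\alpha)$ is countable-to-one on $Z$.
A finite sequence has only finitely many initial segments, so any function
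which is pointwise $\ge g$ is again a witness. Countable sets, subsets of
thin sets and countable unions of thin sets are thin. The induction in the
next proof is modelled on the standard one which shows that a ladder system
on a non-reflecting set is free below every ordinal (see \cite{EM}).

\begin{lemma}\label{thin}
Suppose $S\se S^2_0$ is stationary, and every $\delta\in S^2_1$ has a closed
unbounded subset $C$ such that $S\cap C$ is thin. Then there is a wide
configuration of size $\aleph_2$.
\end{lemma}

\proof
We first prove by induction on $\delta<\omega_2$ that $S\cap\delta$ is thin.
By the remarks above only the case $\cf(\delta)=\omega_1$ needs an argument.
Take $C\se\delta$ as in the hypothesis, with $0\in C$. It is enough to show
that $(S\cap\delta)\setminus C$ is thin. This set is divided among the
intervals $(\gamma,\gamma')$, where $\gamma<\gamma'$ are consecutive
elements of $C$. By the induction hypothesis each $S\cap(\gamma,\gamma')$ is
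thin. Choose a witness $g$ for it so large that every
$\eta_\alpha\rest g(\alpha)$ is nonempty and has its last term above
$\gamma$. This last term lies in $(\gamma,\gamma')$, so it determines the
interval. Hence the union of the chosen witnesses is a witness for
$(S\cap\delta)\setminus C$.

For each $\delta<\omega_2$ let $g_\delta$ witness that $S\cap\delta$ is
thin. Let $\kappa=\omega_2$ and $E=\{\eta_\alpha:\alpha\in S\}$. The lines
are the pairs $y=(\delta,s)\in\omega_2\times\omega_2^{<\omega}$, with
$s_y=s$ and
\[B_y=\{\eta_\alpha:\alpha\in S\cap\delta,\ s\se\eta_\alpha\}.\]
Condition (C1) holds as before. The sets
\[F((\delta,s),(\delta',t))=
\{\eta_\alpha:\alpha\in S\cap\delta,\
\eta_\alpha\rest g_\delta(\alpha)\se t\}\]
are countable. Suppose $A$ is a set of lines through $\eta_\alpha$ whose
levels are unbounded. Take any $y=(\delta,s)\in A$, and then $y'\in A$ of
level at least $g_\delta(\alpha)$. We have $\eta_\alpha\in F(y,y')$, and
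(C2) follows.

Finally, let $n:E\to\omega$. By Fodor's Lemma there are $k$ and
$s\in\omega_2^k$ such that $n(\eta_\alpha)=k$ and $s\se\eta_\alpha$ for
stationarily many $\alpha\in S$. Choose $\delta<\omega_2$ above $\aleph_1$
of these $\alpha$. The line $(\delta,s)$ satisfies (C3). \fin

A stationary set $S\se S^2_0$ is {\em non-reflecting} if every
$\delta\in S^2_1$ has a closed unbounded subset disjoint from $S$.
Lemmas~\ref{space} and \ref{thin} give at once:

\begin{corollary}\label{nonrefl}
If $S^2_0$ has a non-reflecting stationary subset, then there is a
zero-dimensional Moore space of cardinality $\aleph_2$ which satisfies open
{\rm (G)} for pairs and is not meta-Lindel\"of.
\end{corollary}

We now remove the hypothesis. The price is a larger cardinality when
$\bb>\aleph_2$.

\begin{theorem}\label{bthm}
There is a wide configuration of size $\max(\bb,\aleph_2)$. Hence there is a
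zero-dimensional Moore space of this cardinality which satisfies open
{\rm (G)} for pairs and is not meta-Lindel\"of.
\end{theorem}

\proof
Fix an unbounded $\le^*$-increasing sequence $\langle f_i:i<\bb\rangle$ in
$\omega^\omega$. For any $h\in\omega^\omega$ we have $f_i\not\le^*h$ for all
sufficiently large $i<\bb$.

\medskip
\noindent{\bf Case 1.} $\bb>\aleph_1$:
Let $T=\{\beta<\bb:\cf(\beta)=\omega_1\}$. This set is stationary in $\bb$.
For $\beta\in T$ fix a cofinal $C_\beta\se\beta$ of order type $\omega_1$.
Let $\kappa=2$, and let $E$ consist of distinct points $x_{\alpha,j}$, where
$\alpha<\bb$ and $j<\omega$, of a Bernstein set. Then (C1) holds. The lines
are the pairs $y=(\beta,s)\in T\times2^{<\omega}$, with $s_y=s$ and
\[B_y=\{x_{\alpha,j}:\alpha\in C_\beta,\ f_\beta(j)=|s|,\
s\se x_{\alpha,j}\}.\]
Consider lines $y=(\beta,s)$ and $y'=(\beta',t)$ with $|s|\ne|t|$. If
$\beta=\beta'$, then $B_y\cap B_{y'}=\emptyset$. If $\beta\ne\beta'$, then
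$C_\beta\cap C_{\beta'}$ is countable, and so is $B_y\cap B_{y'}$. Thus
(C2$'$) holds.

Suppose (C3) fails for $n:E\to\omega$ and $\theta=\aleph_1$. Put
$n_\alpha(j)=n(x_{\alpha,j})$. Let $\beta\in T$. If $\alpha\in C_\beta$ and
$n_\alpha(j)\le f_\beta(j)$, then the line
$y=(\beta,x_{\alpha,j}\rest f_\beta(j))$ passes through $x_{\alpha,j}$ and
$n(x_{\alpha,j})\le\ell(y)$. There are only countably many lines with first
coordinate $\beta$, so this happens for only countably many pairs
$(\alpha,j)$. Hence there is $\alpha(\beta)\in C_\beta$ such that
$f_\beta(j)<n_{\alpha(\beta)}(j)$ for all $j$. By Fodor's Lemma
$\alpha(\beta)$ has the same value $\alpha$ for unboundedly many $\beta$.
Now $n_\alpha$ bounds $f_\beta$ for all these $\beta$, which is impossible.

\medskip
\noindent{\bf Case 2.} $\bb=\aleph_1$:
For $\delta\in S^2_1$ fix a closed unbounded $C_\delta\se\delta$ of order
type $\omega_1$. For $\alpha\in C_\delta$ let $i(\alpha,\delta)$ be the
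order type of $C_\delta\cap\alpha$. Let $\kappa=\omega_2$, and let $E$
consist of the sequences
\[x_{\alpha,j}=\langle j\rangle^\frown\eta_\alpha
\qquad(\alpha\in S^2_0,\ j<\omega).\]
Every compact subset of $E$ is countable, for the same reason as before, so
(C1) holds. The lines are the pairs
$y=(\delta,s)\in S^2_1\times\omega_2^{<\omega}$, with $s_y=s$ and
\[B_y=\{x_{\alpha,j}:\alpha\in C_\delta\cap S^2_0,\
f_{i(\alpha,\delta)}(j)=|s|,\ s\se x_{\alpha,j}\}.\]
Condition (C2$'$) is verified exactly as in Case 1. If this configuration is
wide, we are done. So suppose (C3) fails for $n:E\to\omega$ and
$\theta=\aleph_1$. We shall use $n$ to produce a set to which
Lemma~\ref{thin} applies.

Again put $n_\alpha(j)=n(x_{\alpha,j})$. For each $\alpha\in S^2_0$ there is
$i_\alpha<\omega_1$ such that $f_i\not\le^*n_\alpha$ whenever
$i\ge i_\alpha$. Let $S\se S^2_0$ be a stationary set on which $i_\alpha$
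has a constant value $i^*$.

\begin{claim}
$S\cap C_\delta$ is thin for every $\delta\in S^2_1$.
\end{claim}

The set $Z=\{\alpha\in S\cap C_\delta:i(\alpha,\delta)\ge i^*\}$ contains
all but countably many elements of $S\cap C_\delta$, so it suffices to show
that $Z$ is thin. For $\alpha\in Z$ choose $j_\alpha$ with
$f_{i(\alpha,\delta)}(j_\alpha)>n_\alpha(j_\alpha)$, and put
\[g(\alpha)=f_{i(\alpha,\delta)}(j_\alpha)-1.\]
Fix $t\in\omega_2^{<\omega}$ and $j<\omega$, and let
$y=(\delta,\langle j\rangle^\frown t)$. If $\alpha\in Z$,
$\eta_\alpha\rest g(\alpha)=t$ and $j_\alpha=j$, then $x_{\alpha,j}\in B_y$
and $n(x_{\alpha,j})\le\ell(y)$. By the choice of $n$ there are only
countably many such $\alpha$. Letting $j$ vary, we see that
$\alpha\mapsto\eta_\alpha\rest g(\alpha)$ is countable-to-one on $Z$. This
proves the claim.

Now Lemma~\ref{thin} yields a wide configuration of size $\aleph_2$. The
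second assertion of the theorem follows from Lemma~\ref{space}. \fin

\noindent{\bf Remark.}
By Jensen \cite{Jensen}, if $\omega_2$ is not Mahlo in $L$, then
$\Box_{\omega_1}$ holds, and so $S^2_0$ has a non-reflecting stationary
subset. Thus if Proposition~\ref{small} extends to spaces of cardinality
$\aleph_2$, then $\omega_2$ is Mahlo in $L$ and $\bb>\aleph_2$. We do not
know whether such an extension is consistent.

\section{A Lindel\"of counterexample exists if and only if CH fails.}

We combine Theorem~\ref{bthm} with Michael's method \cite{Michael} of making
a space Lindel\"of by concentrating it on a Bernstein set.

\begin{theorem}\label{lind}
The following conditions are equivalent:
\begin{description}
\item[(1)] $\cc=\aleph_1$.
\item[(2)] Every strongly monotonically monolithic Lindel\"of Hausdorff
space has a point-countable base.
\item[(3)] Every Lindel\"of Hausdorff space which satisfies open {\rm (G)}
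for pairs has a point-countable base.
\end{description}
\end{theorem}

\proof
(1) implies (2): By Arhangel'ski\u\i's theorem \cite{Arh}, a first countable
Lindel\"of Hausdorff space has cardinality at most $\cc$. So
Proposition~\ref{small} applies. It is clear that (2) implies (3).

(3) implies (1): Suppose $\cc\ge\aleph_2$. By Theorem~\ref{bthm} there is a
wide configuration of size $\le\cc$. Let $P\se2^\omega$ be a Bernstein set.

We may assume that $\kappa=2$ and $E\se P$. To see this, take an injection
$q:E\to P$. Replace $E$ by $q[E]$, and replace each line $y$ by the lines
$(y,t)$, $t\in2^{\ell(y)}$, where $s_{(y,t)}=t$ and
$B_{(y,t)}=q[B_y]\cap[t]$. The sets $q[F(y,y')]$ witness (C2). Each line has
been cut into finitely many lines of the same level, so the new
configuration is still wide.

Let $X=E\cup Y$ be the space of Lemma~\ref{space}. Let
$Q=2^\omega\setminus P$ and $X^*=X\cup Q$. Define $p:X^*\to2^\omega$ by
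letting $p$ be the identity on $E\cup Q$, and choosing distinct points
$p(y)\in P\cap[s_y]$ for $y\in Y$. The choice is possible because
$|Y|\le\cc$ and each $P\cap[s]$ has cardinality $\cc$. The map $p$ is at
most two-to-one. It is continuous on $X$, since $p[U_m(x)]\se[x\rest m]$.
Hence the sets
\[V\cup p^{-1}(O),\qquad\mbox{$V$ open in $X$, $O$ open in $2^\omega$,}\]
form a topology on $X^*$ in which $X$ is an open subspace. Two points of $X$
can be separated inside $X$. Any other two points have different images
under $p$. So $X^*$ is Hausdorff.

Let $\cU$ be an open cover of $X^*$. As $2^\omega$ is second countable,
there is an open $O\se2^\omega$ with $Q\se O$ such that countably many
members of $\cU$ cover $p^{-1}(O)$. The closed set $2^\omega\setminus O$ is
included in $P$ and is therefore countable. So its preimage is countable.
Thus $X^*$ is Lindel\"of.

Let $\cW(u,v)$ witness open (G) for pairs in $X$. For $u,v\in X^*$ let
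$\cW^*(u,v)$ consist of all the sets $p^{-1}([s])$, $s\in2^{<\omega}$,
together with the members of $\cW(u,v)$ if $u,v\in X$. Suppose $A\se X^*$
and $z\in\ol A$. If $z\in Q$, the sets $p^{-1}([s])$ include a local base at
$z$. If $z\in X$, then $z$ is in the closure of $A\cap X$, because $X$ is
open, and the families $\cW(u,v)$ with $u,v\in A\cap X$ supply a local base.
So $X^*$ satisfies open (G) for pairs.

The subspace $X$ has no point-countable base by Lemma~\ref{space}. Hence
$X^*$ has none, and (3) fails. \fin

\noindent{\bf Remark.}
Unlike the spaces of the previous sections, $X^*$ is only shown to be
Hausdorff. We do not know whether there can be a regular Lindel\"of
counterexample.

\end{document}
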